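\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\mloc{M_{\rm loc}}
\def\mloctwo{M_{\rm loc}^{[2]}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\title[The Isomorphism Problem for Local Multiplier Algebras]{The Isomorphism Problem for Local Multiplier Algebras of Separable Nuclear C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when two separable nuclear C$^*$-algebras have isomorphic local multiplier algebras. For stable algebras this happens if and only if they have isomorphic essential ideals. We also show that, for a separable postliminal C$^*$-algebra, every automorphism of the local multiplier algebra that fixes the centre is inner. In particular, $\mloc(C_0(T)\otimes\mathbb K)$ determines a second countable locally compact Hausdorff space $T$ up to homeomorphism of dense open subsets, and its outer automorphism group is the group of germs of such homeomorphisms.
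\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

The local multiplier algebra $\mloc(A)$ of a C$^*$-algebra $A$ \cite{Pedersen,AM-book} is the direct limit of the multiplier algebras of the essential ideals of $A$. It lies between $A$ and the injective envelope $I(A)$ \cite{FP}, and it is unchanged when $A$ is replaced by an essential ideal. Much of the work on these algebras has concerned the effect of repeating the construction \cite{Somerset,AM06,AFM09,AM11}. For spatial continuous trace C$^*$-algebras, Argerami, Farenick and Massey \cite{AFM} computed $I(A)$ and proved that it equals the second-order algebra $\mloctwo(A)=\mloc(\mloc(A))$. This algebra retains very little of $A$. For example, $\mloctwo(C_0(T)\otimes\mathbb K)$ is the same for all second countable locally compact Hausdorff spaces $T$ without isolated points. These results leave open how much of $A$ is retained by $\mloc(A)$ itself, and in this paper we answer that question for all separable nuclear C$^*$-algebras (Theorem \ref{classification}).

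The principal case is a rigidity theorem (Theorem \ref{rigidity}). Suppose that the primitive ideals with simple unital quotient form a meagre subset of $\Prim A$. This holds if $A$ is stable, or primitive and not simple, or postliminal without nonzero subhomogeneous ideals. Then $\mloc(A)\cong\mloc(B)$ only if $A$ and $B$ have isomorphic essential ideals. Thus $\mloc(A)$ determines $A$ in the way that a function field determines an algebraic variety. For postliminal algebras of this kind we describe the isomorphisms as well: up to an inner automorphism, each is induced by an isomorphism of essential ideals (Theorem \ref{inner}). It follows that the local multiplier algebra of a separable spatial continuous trace C$^*$-algebra with nowhere bounded fibre dimension recovers the Hilbert bundle over a dense open set (Corollary \ref{bundles}), and that the algebras $\mloc(C([0,1]^n)\otimes\mathbb K)$, $n\ge1$, are pairwise nonisomorphic although they have the same local multiplier algebra (Corollary \ref{spaces}).

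The abelian case gives no hint of this behaviour, since $\mloc(C_0(T))$ depends only on the Boolean algebra of regular open subsets of $T$. Ara and Mathieu \cite{AM11} noticed a related difference between unital and stable algebras when comparing $\mloc(A)$ with $\mloctwo(A)$. The closest antecedent of the rigidity theorem is L.~G.~Brown's theorem \cite{Brown} that an isomorphism $M(A)\to M(B)$ carries $A$ onto $B$ if $A$ and $B$ are separable. An isomorphism of local multiplier algebras, however, need not carry any essential ideal of $A$ onto an ideal of $B$, even after an inner perturbation (Proposition \ref{exotic}). We prove instead that it carries suitable essential ideals of $A$ arbitrarily close, in the Kadison--Kastler metric, to essential ideals of $B$ (Theorem \ref{close}). The perturbation theorem of Christensen, Sinclair, Smith, White and Winter \cite{CSSWW} then supplies an isomorphism. The first step, a Baire category argument that gives uniform control on a tail of a multiplier algebra, is in the spirit of rigidity arguments for corona algebras such as \cite{Farah}.

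The paper has the following plan. Section \S\ref{S:prelim} fixes notation and states the results that we quote. In Section \S\ref{S:parts} we split $\mloc(A)$ into two summands, which every isomorphism respects, and classify the summand that behaves as in the abelian case. Sections \S\ref{S:near} and \S\ref{S:close} treat the other summand, passing from an isomorphism to near inclusions and then to close ideals. Section \S\ref{S:construction} goes in the opposite direction and builds algebras with a common local multiplier algebra out of pairs of close algebras. The main theorems are proved in Section \S\ref{S:main}. There we also show that removing nuclearity from the rigidity theorem for stable algebras is equivalent to a form of the Kadison--Kastler problem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

The letters $A$ and $B$ always denote separable C$^*$-algebras. Ideals are closed and two-sided unless stated otherwise, and homomorphisms preserve the involution. An approximate unit $(e_n)$ of a separable C$^*$-algebra is taken to be a sequence of positive contractions with $e_{n+1}e_n=e_n$. Matrices are finite and may be rectangular.

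\subsubsection*{Ideals and local multiplier algebras}

The space $\Prim A$ is a second countable Baire space. An ideal $I$ corresponds to the open set $U_I=\{P:I\not\subset P\}$, and $I$ is essential exactly when $U_I$ is dense. Put $Q=\mloc(A)$ and let $Z$ be its centre. If $I^\perp$ is the annihilator of $I$, then $M(I)\oplus M(I^\perp)=M(I\oplus I^\perp)\subset Q$. In this way $M(I)$ is a subalgebra of $Q$, whose unit we denote by $z_I$, or by $z_U$ if $U=U_I$. The following facts are standard \cite[\S\S2.3, 3.1, 3.3]{AM-book}.

The map $U\mapsto z_U$ is an isomorphism from the complete Boolean algebra of regular open subsets of $\Prim A$ onto the projections of $Z$, and these projections generate $Z$. A projection $z\in Z$ equals $z_I$ for $I=A\cap zQ$. We have $z_IQ=\mloc(I)$ and $z_{I\cap J}=z_Iz_J$, and $z_JM(I)\subset M(J)$ when $J\subset I$. If $J=\bigoplus J_\lambda$ is a sum of orthogonal ideals, then $M(J)=\prod M(J_\lambda)$ and $z_JQ=\prod z_{J_\lambda}Q$. An isomorphism $\varphi$ between essential ideals of $A$ and $B$ extends canonically to an isomorphism $\tilde\varphi:\mloc(A)\to\mloc(B)$.

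If every nonzero projection of $Z$ dominates $z_I$ for a nonzero ideal $I$ with some given property, then a maximal orthogonal family of such ideals has essential sum. We refer to this argument as \emph{exhaustion}.

If $(e_n)$ is an approximate unit of $I$ and $x$ is a matrix over $Q$, then
\begin{equation}\label{norm}
\|z_Ix\|\;=\;\sup_n\|e_nx\|\;=\;\sup_n\|xe_n\|\,.
\end{equation}
Indeed, for $x\in M(K)$ with $K$ essential, $\|z_Ix\|$ is the supremum of the numbers $\|ax\|=\lim\|ae_nx\|$ over contractions $a\in I\cap K$. The general case follows by density, by taking adjoints, and by passing to $M_k(A)$.

For $x\in M(I)$ and $P\in U_I$, let $x(P)$ be the image of $x$ in $M((I+P)/P)$. The function $P\mapsto\|x(P)\|$ is lower semicontinuous, and its supremum over an open set $V\subset U_I$ is $\|z_Vx\|$.

Finally, let $R$ be a closed right ideal of $A$ and let $I$ be the ideal that it generates. Then
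\begin{equation}\label{columns}
\begin{array}{c}
\text{for finite $F\subset I$ and $\delta>0$ there is a column $r$ over $R$}\\
\text{with $\|r\|\le1$ and $\|a-r^*ra\|<\delta$ for all $a\in F$.}
\end{array}
\end{equation}
To see this, approximate the elements of $F$ by sums $\sum x_i^*y_i$ with $x_i,y_i\in R$, and put $r_i=x_i(\eta+\sum_j x_j^*x_j)^{-1/2}$ with $\eta>0$ small.

\subsubsection*{Near inclusions}

For subspaces $X,Y$ of a C$^*$-algebra we write $X\subset_\eps Y$ if $\dist(x,Y)\le\eps\|x\|$ for all $x\in X$, and $X\subset^{\rm cb}_\eps Y$ if $M_k(X)\subset_\eps M_k(Y)$ for all $k$. The Kadison--Kastler distance $d(C,D)$ of two C$^*$-subalgebras is the Hausdorff distance between their unit balls. If $C\subset_\eps D$ and $D\subset_\eps C$, then $d(C,D)\le2\eps$.

\begin{theorem}\label{complete}
There is a constant $\kappa\ge1$ such that, for C$^*$-subalgebras $C,D$ of any C$^*$-algebra, $C\subset_\eps D$ implies $C\subset^{\rm cb}_{\kappa\eps}D$.
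\end{theorem}

For nuclear $C$ this is due to Christensen \cite[Theorem 3.1]{Christensen}, with $\kappa=6$; see also \cite[Corollary 2.12]{CSSW}. Christensen's theorem gives $\kappa=6k$ whenever $C$ has the distance property $D_k$. The general statement therefore follows from the universal hyperreflexivity constant for von Neumann algebras obtained in the recent preprint \cite{OpenAI}. \emph{All our results on nuclear algebras use only Christensen's nuclear case.}

\begin{theorem}\label{perturb} {\rm(\cite[Theorem B]{CSSWW})}
There is $\gamma_0>0$ with the following property. If $C$ and $D$ are C$^*$-algebras on a separable Hilbert space, $C$ is separable and nuclear, and $d(C,D)<\gamma_0$, then $uCu^*=D$ for a unitary $u\in(C\cup D)''$.
\end{theorem}

\subsubsection*{Topology}

If $I$ is separable, the closed balls and the unitary group of $M(I)$ are Polish in the strict topology. We use three results from \cite{Kechris}.
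\begin{enumerate}
\item[(T1)] If $E$ is a nonmeagre analytic subset of a Polish group, then $E^{-1}E$ is a neighbourhood of the identity (Pettis; Theorems 9.9 and 21.6).
\item[(T2)] A Borel subset of a product $X\times Y$ of Polish spaces that projects onto $X$ contains the graph of a map $X\to Y$ that is Baire measurable and universally measurable (Jankov--von Neumann; Theorem 18.1).
\item[(T3)] For Polish spaces $X$ and $Y$, each isomorphism between their algebras of Borel sets modulo meagre sets is induced by a homeomorphism between comeagre subsets (Theorems 15.10 and 8.38).
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Modular and Antimodular Parts}\label{S:parts}

Let $\Max A$ be the set of modular maximal ideals of $A$, that is, of those $P\in\Prim A$ for which $A/P$ is simple and unital. A nonzero unital ideal of a prime C$^*$-algebra is the whole algebra. Hence $\Max I$ corresponds to $U_I\cap\Max A$ for each ideal $I$.

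\begin{definition}
The algebra $A$ is \emph{of modular type} if $\Max A$ is comeagre in $\Prim A$, and \emph{antimodular} if $\Max A$ is meagre. An ideal $I$ is \emph{nowhere unital} if $ze\neq z$ for every $e\in I$ and every nonzero projection $z\in Z$.
\end{definition}

All three properties pass to ideals. Abelian algebras are of modular type, and stable algebras are antimodular. A primitive algebra is antimodular unless it is simple and unital, because $\{0\}$ is a dense $G_\delta$ in its primitive ideal space. If $A$ is postliminal, then $\Max A$ is the union of the closed sets $\{P:\dim A/P\le n\}$. So in this case $A$ is antimodular exactly when it has no nonzero subhomogeneous ideal.

\begin{lemma}\label{dichotomy}
The set $\Max A$ is Borel. Let $K$ be a nonzero ideal of $A$.
\begin{enumerate}
\item If $A$ is of modular type, then $ze=z$ for some $e\in K$ and some nonzero projection $z\in Z$.
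\item If $A$ is antimodular, then $K$ contains a nonzero nowhere unital ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
For an ideal $I$ with approximate unit $(e_n)$, let $L_I$ be the set of $P\in U_I$ for which $(I+P)/P$ is unital. For such $P$ some $e_n(P)$ is invertible, and then $e_{n+1}(P)=1$. Thus $L_I$ is the union of the relatively closed sets $\{P\in U_I:e_n(P)=1\}$. Let $(I_k)$ be the ideals given by a countable base of $\Prim A$. Since $P\in L_I$ implies $I+P=A$,
\[
\Prim A\setminus\Max A\;=\;\bigcup_k\,(U_{I_k}\setminus L_{I_k})\,.
\]
This is a Borel set.

In case (1) the set $L_K$ is nonmeagre. Hence some member $e$ of an approximate unit of $K$ satisfies $e(P)=1$ on a nonempty open set $V$, and $z_Ve=z_V$.

In case (2) some set $U_K\cap(U_{I_k}\setminus L_{I_k})$ is nonmeagre, so it is comeagre in a nonempty open set $U_I\subset U_K\cap U_{I_k}$. Then $L_I\subset U_I\cap L_{I_k}$ is meagre. If $ze=z\ne0$ with $e\in I$, then $z=z_V$ for a nonempty open $V\subset U_I$, and $V\subset L_I$. This is impossible.
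\end{proof}

There is therefore a unique regular open set that differs from $\Max A$ by a meagre set. We call the corresponding ideal $A_{\rm m}$ the \emph{modular part} of $A$, and $A_{\rm a}=A_{\rm m}^\perp$ the \emph{antimodular part}. The first is of modular type, the second is antimodular, and
\[
\mloc(A)\;=\;\mloc(A_{\rm m})\oplus\mloc(A_{\rm a})\,.
\]

Given an ideal $I$ with a fixed approximate unit $(e_n)$, we define the \emph{tails}
\[
T_n(I)\;=\;\{x\in M(I)\,:\,e_nx=xe_n=0\}\,.
\]
Each strict neighbourhood of the identity in the unitary group of $M(I)$ contains all unitaries of $z_I+T_n(I)$, once $n$ is large. Moreover,
\begin{equation}\label{tail}
T_n(I)\cap I\cap zQ\ne\{0\}\quad\text{if $I$ is nowhere unital and $0\ne z\le z_I$}\,,
\end{equation}
where $z$ is a projection in $Z$. Indeed, $z(1-e_{n+1})\neq0$, so $(1-e_{n+1})(I\cap zQ)(1-e_{n+1})$ is nonzero by \eqref{norm}.

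\begin{proposition}\label{parts}
Every isomorphism $\mloc(A)\to\mloc(B)$ carries $\mloc(A_{\rm m})$ onto $\mloc(B_{\rm m})$ and $\mloc(A_{\rm a})$ onto $\mloc(B_{\rm a})$.
\end{proposition}

\begin{proof}
Suppose not. By symmetry and Lemma \ref{dichotomy}(2), after cutting down by a central projection we may assume that $Q=\mloc(A)=\mloc(B)\ne\{0\}$, that $A$ is nowhere unital, and that $B$ is of modular type.

Given $x\in Q$, choose an essential ideal $J$ of $B$ and $y\in M(J)$ with $\|x-y\|<1/4$. Take $e\in J$ and $z$ as in Lemma \ref{dichotomy}(1). Then $b=ey\in B$ satisfies $\|z(x-b)\|<1/4$. We may take $b$ from a fixed countable dense subset of $B$, and $z$ from the nonzero projections given by a countable base of $\Prim B$. Hence countably many sets $\{u:\|z(u-b)\|\le1/4\}$ cover the unitary group of $M(A)$. They are strictly closed by \eqref{norm}, so one of them has an interior point.

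For the corresponding $z$ and some $n$, it follows that $\|z(v-1)\|\le1/2$ for every unitary $v\in1+T_n(A)$. By \eqref{tail} there is a positive $h\in T_n(A)\cap zQ$ of norm one. The unitary $v=\exp(i\pi h)$ has $\|z(v-1)\|=2$, a contradiction.
\end{proof}

The modular part can be classified at once. The description of $\mloc(A)$ in the next proof is essentially that of Somerset \cite{Somerset} and of Ara and Mathieu \cite{AM11}.

\begin{proposition}\label{modular}
Let $A$ and $B$ be of modular type. Then $\mloc(A)\cong\mloc(B)$ if and only if there is a homeomorphism $h$ between comeagre subsets of $\Prim A$ and $\Prim B$ such that $A/P\cong B/h(P)$ for all $P$ in the domain of $h$.
\end{proposition}

\begin{proof}
The separated points of $\Prim A$ form a dense $G_\delta$ which is Polish \cite{Dixmier68}. Inside it choose a dense $G_\delta$ set $X_A\subset\Max A$. Consider the C$^*$-algebra of bounded cross sections of $(X_A,\{A/P\}_{P})$, modulo those that vanish off a meagre set. Call a section $x$ \emph{measurable} if $P\mapsto\|x(P)-a(P)\|$ is Baire measurable for all $a\in A$.

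If $I$ is essential and $x\in M(I)$, then $x(P)\in A/P$ for $P\in X_A\cap U_I$. By lower semicontinuity, this defines an isometric homomorphism from $\mloc(A)$ into the algebra of sections, whose range consists of measurable sections. Conversely, let $x$ be measurable and bounded by $1$, let $(a_k)$ be dense in the unit ball of $A$, and let $\eps>0$. The set of $P$ at which $k$ is the least index with $\|x(P)-a_k(P)\|<\eps$ differs from an open set $V_k$ by a meagre set. The $V_k$ are disjoint with dense union, and $\sum z_{V_k}a_k\in\mloc(A)$ is within $\eps$ of $x$. Thus $\mloc(A)$ is the algebra of all measurable sections. The same holds for $B$.

Let $\alpha:\mloc(A)\to\mloc(B)$ be an isomorphism. By (T3) its action on central projections is induced by a homeomorphism $h$ between comeagre sets. For $x\in\mloc(A)$, the functions $\|x(P)\|$ and $\|\alpha(x)(h(P))\|$ have the same essential supremum on every open set, so they agree off a meagre set. Let $S$ be a countable $*$-subalgebra of $\mloc(A)$ over $\mathbb Q(i)$ containing dense subsets of $A$ and $\alpha^{-1}(B)$. For comeagre many $P$, the map $x(P)\mapsto\alpha(x)(h(P))$, $x\in S$, is an isometric isomorphism between dense subalgebras of $A/P$ and $B/h(P)$.

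Conversely, suppose that $h$ is given. After shrinking the sets involved, $h$ maps $X_A$ onto $X_B$. Let $(a_k)$ and $(b_k)$ now be dense sequences in $A$ and $B$. Consider the pairs $(P,(c_k))\in X_A\times B^{\mathbb N}$ such that
\[
\|f(c_1,c_2,\dots)(h(P))\|=\|f(a_1,a_2,\dots)(P)\|\,,\qquad \inf_k\|(c_k-b_j)(h(P))\|=0
\]
for all $j$ and all $*$-polynomials $f$ over $\mathbb Q(i)$ without constant term. They form a Borel set that projects onto $X_A$. By (T2) we obtain isomorphisms $\theta_P:A/P\to B/h(P)$ for which all the functions $P\mapsto\|\theta_P(a_k(P))-b(h(P))\|$, $b\in B$, are Baire measurable. If $x$ is a measurable section, then
\[
\|\theta_P(x(P))-b(h(P))\|=\inf_k\big(\|x(P)-a_k(P)\|+\|\theta_P(a_k(P))-b(h(P))\|\big)
\]
is Baire measurable in $P$. The same argument applies to the inverses $\theta_P^{-1}$, so $(\theta_P)$ induces an isomorphism $\mloc(A)\to\mloc(B)$.
\end{proof}

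%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Near Inclusions of Multiplier Algebras}\label{S:near}

In this section and the next we identify $\mloc(A)$ with $\mloc(B)$ through a given isomorphism, and call this algebra $Q$. Each element of $A$ is close to $M(J)$ for some essential ideal $J$ of $B$. Our aim is to find one $J$ that serves for the whole unit ball of an essential ideal of $A$.

\vskip 4pt
\noindent{\bf Notational Convention.} For an ideal $J$ of $B$ and a matrix $x$ over $Q$, let $\rho_J(x)$ be the distance from $z_Jx$ to the matrices of the same size over $M(J)$. This is a contractive seminorm, invariant under adjoints. It decreases when $J$ is made smaller, and $\rho_{\bigoplus J_\lambda}=\sup\rho_{J_\lambda}$. For fixed $x$, one can make $\rho_J(x)$ arbitrarily small by replacing $J$ with an essential ideal of $J$. For contractions $x,y$ of compatible sizes,
\begin{equation}\label{product}
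1+\rho_J(xy)\;\le\;(1+\rho_J(x))(1+\rho_J(y))\,.
\end{equation}

\begin{lemma}\label{baire}
Let $I\subset A$ and $J\subset B$ be ideals with $0\ne z_J\le z_I$, and let $0<\delta\le1$. There are $n$ and a nonzero ideal $J'\subset J$ such that $\rho_{J'}(x)\le\delta\|x\|$ for all $x\in T_n(I)$.
\end{lemma}

\begin{proof}
Let $G$ be the unitary group of $M(I)$, let $(J_k)$ be the nonzero ideals given by a countable base of $U_J$, and put $\eta=\delta/6$. Define
\[
E_k=\{u\in G\,:\,\|z_{J_k}u-y\|\le\eta\text{ for some }y\in M(J_k),\ \|y\|\le2\}\,.
\]
Every essential ideal of $B$ contains some $J_k$, so the sets $E_k$ cover $G$. If $(e_n)$ and $(f_m)$ are approximate units of $I$ and $J_k$, then two applications of \eqref{norm} give
\begin{equation}\label{lsc}
\|z_{J_k}u-y\|\;=\;\sup_{n,m}\|(e_nu)f_m-e_n(yf_m)\|\,.
\end{equation}
Each term on the right is continuous in $(u,y)$ for the product of the strict topologies of $M(I)$ and $M(J_k)$. Thus $E_k$ is the projection of a closed subset of a Polish space, and is analytic.

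Choose $k$ with $E_k$ nonmeagre and put $J'=J_k$. By (T1), $E_k^{-1}E_k$ contains all unitaries $v\in z_I+T_n(I)$ for some $n$. By \eqref{product}, these satisfy $\rho_{J'}(v)\le3\eta$. A selfadjoint contraction $x\in T_n(I)$ is the imaginary part of such a unitary, namely $(z_I-x^2)^{1/2}+ix$, so $\rho_{J'}(x)\le3\eta$. The lemma follows by taking real and imaginary parts.
\end{proof}

A tail of $M(I)$ need not be full. To pass from tails to an ideal we apply the lemma twice.

\begin{lemma}\label{local}
Assume that $A$ is antimodular. For every $\eps>0$ and every nonzero projection $z\in Z$ there are nonzero ideals $I\subset A$ and $J\subset B$ with $z_I=z_J\le z$ and $I\subset_\eps M(J)$.
\end{lemma}

\begin{proof}
Fix $0<\delta\le1$ with $(1+10\delta)^2-1\le\eps$. By Lemma \ref{dichotomy} there is a nonzero nowhere unital ideal $I_0\subset A\cap zQ$. Apply Lemma \ref{baire} to $I_0$, $B\cap z_{I_0}Q$ and $\delta/\kappa$, obtaining $n$ and $J_1$. Then
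\[
H_1\;=\;T_n(I_0)\cap I_0\cap z_{J_1}Q
\]
is a hereditary subalgebra of $A$. It is nonzero by \eqref{tail}, and $H_1\subset^{\rm cb}_\delta M(J_1)$ by Theorem \ref{complete}. (Note that $H_1$ is nuclear if $A$ is.)

Let $I_1\subset I_0$ be the ideal generated by $H_1$, with approximate unit $(e_k)$. It is nowhere unital and $z_{I_1}\le z_{J_1}$. The same argument, applied to $I_1$ and $J_1\cap z_{I_1}Q$, gives $m$ and $J_2\subset J_1$ such that
\[
\{0\}\;\ne\;H_2\;=\;T_m(I_1)\cap I_1\cap z_{J_2}Q\;\subset^{\rm cb}_\delta\;M(J_2)\,.
\]
Choose positive contractions $c,g\in H_2$ with $gc=c\ne0$, and put $f=e_{m+1}$. By \eqref{columns} there is a contractive column $r$ over $\overline{H_1A}$ with $\|g-r^*rg\|<\delta$ and $\|f-fr^*r\|<\delta$. Replacing $J_2$ by an essential ideal of $J_2$, we may assume that $\rho_{J_2}(r)\le\delta$. Write $\rho=\rho_{J_2}$.

We claim that
\begin{equation}\label{gx}
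\rho(gx)\le10\delta\quad\text{for every contractive column $x$ over $A$}\,.
\end{equation}
Since $e_mg=0$ and $(1-f)e_m=0$, the entries of $gx(1-f)$ lie in $H_2$. Hence $\rho(gx(1-f))\le\delta$. Let $\hat r={\rm diag}(r,\dots,r)$, with one block for each entry of $x$. Then $gxf$ is within $2\delta$ of
\[
\hat r^*\,(\hat r\,gxf\,r^*)\,r\,,
\]
and the middle factor is a contractive matrix over $H_1$. By \eqref{product}, $\rho(gxf)\le2\delta+(1+\delta)^3-1\le9\delta$. This proves \eqref{gx}.

Let $I$ be the ideal generated by $c$, and let $J=J_2\cap z_IQ$. As $z_I\le z_{J_2}$, we have $z_J=z_I$. By \eqref{columns}, a contraction $a\in I$ is a limit of elements $s^*sa$, where $s$ is a contractive column over $\overline{cA}$. Such a column satisfies $s=gs$, so \eqref{gx} applies to both $s$ and $sa$. Therefore $\dist(a,M(J))\le\rho(a)\le(1+10\delta)^2-1\le\eps$.
\end{proof}

\begin{theorem}\label{near}
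Assume that $A$ is antimodular. For every $\eps>0$ there are essential ideals $I\subset A$ and $J\subset B$ such that $M(I)\subset_\eps M(J)$ and $I\subset^{\rm cb}_\eps M(J)$.
\end{theorem}

\begin{proof}
Let $\delta=\min\{1,\eps/(3\kappa)\}$. Lemma \ref{local} and exhaustion give essential ideals $I$ and $J_0$ with $I\subset_\delta M(J_0)$. Then $I\subset^{\rm cb}_\eps M(J_0)$ by Theorem \ref{complete}.

By Lemma \ref{baire}, every nonzero ideal of $J_0$ contains a nonzero ideal $J'$ such that $\rho_{J'}\le\delta\|\cdot\|$ on some tail $T_n(I)$. A contraction $x\in M(I)$ is the sum of $(1-e_{n+1})x(1-e_{n+1})\in T_n(I)$ and an element of $I$ of norm at most $2$. Hence $\rho_{J'}(x)\le3\delta\le\eps$. A second exhaustion produces the essential ideal $J\subset J_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Close Essential Ideals}\label{S:close}

If $I\subset M(J)$ and $J\subset M(I)$, then $I\cap J$ is an ideal of both $I$ and $J$. The next lemma is an approximate version of this observation.

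\begin{lemma}\label{intersection}
Let $I\subset A$ and $J\subset B$ be essential ideals with $I\subset_\delta M(J)$ and $J\subset_\delta M(I)$, where $0<\delta\le1/30$. Then there are essential ideals $I_0\subset I$ and $J_0\subset J$ with $d(I_0,J_0)\le50\delta$.
\end{lemma}

\begin{proof}
Put $\eps=11\delta/10$. We work in $Q^{**}$ and identify the bidual of a subalgebra with its weak$^*$ closure. Let $p$ and $q$ be the units of $I^{**}$ and $J^{**}$. They are central in $M(I)^{**}$ and $M(J)^{**}$ respectively. By weak$^*$ compactness, each contraction in $I^{**}$ is within $\eps$ of an element of $M(J)^{**}$, and there is a selfadjoint $y\in M(I)^{**}$ with $\|y-q\|\le\eps$. For a contraction $a\in I^{**}$ we obtain $\|aq-qa\|\le2\eps$, and so
\[
\|a(yp)-(yp)a\|\;=\;\|ay-ya\|\;\le\;4\eps\,.
\]
By the Dixmier approximation theorem, $yp\in I^{**}$ is within $4\eps$ of a selfadjoint element $t$ of the centre of $I^{**}$. The spectrum of $yp$ lies within $\eps$ of $\{0,1\}$, so $t$ is within $5\eps$ of a central projection $r$ of $I^{**}$. Consequently $\|r-qp\|=\|r-pq\|\le10\eps$. In the same way there is a central projection $s$ of $J^{**}$ with $\|s-pq\|\le10\eps$.

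Define
\[
I_0=\{a\in I:ar=a\}\,,\qquad J_0=\{b\in J:bs=b\}\,,
\]
and let $r_0\le r$ be the unit of $I_0^{**}$. We show that $r_0=r$. The homomorphisms $a\mapsto a(1-r)$ and $a\mapsto a(1-r_0)$ on $I$ both have kernel $I_0$, so they define the same seminorm. Let $a\in I$ and $b\in J$ be contractions, and choose $x\in M(I)$ with $\|x-b\|<\eps$. Then $ax\in I$, and since $b(1-q)=0$,
\[
\|ax(1-r_0)\|=\|ax(p-r)\|\le\|ax(1-q)\|+10\eps\|ax\|\le12\eps\,.
\]
Thus
\begin{equation}\label{ab}
\|ab(1-r_0)\|\;\le\;13\eps\,.
\end{equation}
Letting $a$ and then $b$ run through approximate units gives $\|pq(1-r_0)\|\le13\eps$. Hence $\|r-r_0\|\le23\eps<1$, and $r=r_0$. By symmetry, $s$ is the unit of $J_0^{**}$.

If a projection $z\in Z$ annihilates $I_0$, then \eqref{ab} gives $\|zab\|\le13\eps<1$ for all contractions $a\in I$ and $b\in J$. By \eqref{norm}, $z=0$. So $I_0$ is essential, and likewise $J_0$.

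Finally, let $a\in I_0$ be a contraction and choose $x\in M(J)$ with $\|x-a\|<\eps$. As $J_0$ is an ideal of $M(J)$,
\[
\dist(x,J_0)\;=\;\|x(1-s)\|\;\le\;\eps+\|a(r-s)\|\;\le\;21\eps\,.
\]
Therefore $I_0\subset_{22\eps}J_0$. By symmetry, $d(I_0,J_0)\le44\eps\le50\delta$.
\end{proof}

\begin{theorem}\label{close}
Let $A$ be antimodular and let $\alpha:\mloc(A)\to\mloc(B)$ be an isomorphism. For every $\eps>0$ there are essential ideals $I\subset A$ and $J\subset B$ with $d(\alpha(I),J)<\eps$.
\end{theorem}

\begin{proof}
We suppress $\alpha$ as before. By Proposition \ref{parts}, $B$ is antimodular too. For small $\delta>0$, Theorem \ref{near} gives essential ideals with $I_1\subset_\delta M(J_1)$ and $J_2\subset_\delta M(I_2)$. Now apply Lemma \ref{intersection} to $I_1\cap I_2$ and $J_1\cap J_2$.
\end{proof}

Sufficiently close C$^*$-algebras have homeomorphic primitive ideal spaces \cite{Phillips}. Hence, for any antimodular $A$, nuclear or not, $\mloc(A)$ determines $\Prim A$ up to homeomorphism of dense open subsets.

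%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebras with a Common Local Multiplier Algebra}\label{S:construction}

The construction in this section is used only in \S\ref{S:sharp}. For each $n\ge1$ let $C_n$ and $D_n$ be separable C$^*$-algebras on a separable Hilbert space $\mathcal H_n$, containing the identity, with
\begin{equation}\label{data}
C_n\subset^{\rm cb}_{2^{-n}}D_n\quad\text{and}\quad D_n\subset^{\rm cb}_{2^{-n}}C_n\,.
\end{equation}
After an amplification, $E_n=C^*(C_n,D_n)$ contains no nonzero compact operator. Let $\mathcal H=\bigotimes_n\mathcal H_n$ with respect to any sequence of unit vectors. Put $\mathbb K_0=\mathbb C$ and $\mathbb K_n=K(\mathcal H_1\otimes\dots\otimes\mathcal H_n)$, and define
\[
C^{[n]}\;=\;\overline{\sum_{k\ge n}\mathbb K_{k-1}\otimes C_k\otimes1}\;\subset\;B(\mathcal H)\,.
\]
Define $D^{[n]}$ and $E^{[n]}$ in the same way. The algebras $C^{[n]}$ are ideals of $C^{[1]}$ and act irreducibly. Each has the form $\mathbb K_{n-1}\otimes F$ with $F$ unital.

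\begin{lemma}\label{construction}
The following statements hold, and also with $C$ and $D$ interchanged.
\begin{enumerate}
\item There is a homomorphism $\pi_n:E^{[n]}\to\mathbb K_{n-1}\otimes E_n$ that is the identity on $\mathbb K_{n-1}\otimes E_n$ and induces an isomorphism $C^{[n]}/C^{[n+1]}\cong\mathbb K_{n-1}\otimes C_n$.
\item Every ideal of $C^{[1]}$ contains or is contained in $C^{[n]}$, and $\bigcap_nC^{[n]}=\{0\}$.
\item $\mloc(C^{[1]})=\mloc(D^{[1]})$ as subalgebras of $B(\mathcal H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_n=\sum_{k\le n}\mathbb K_{k-1}\otimes E_k\otimes1$, acting on $\mathcal H_1\otimes\dots\otimes\mathcal H_n$. Slicing out the first $n-1$ factors maps $S_n$ into $E_n$, so $S_n$ contains no nonzero compact operator. Hence $S_{n+1}$ is the linear direct sum of the subalgebra $S_n\otimes1$ and the ideal $\mathbb K_n\otimes E_{n+1}$. It follows that discarding the terms with $k>n$ defines a homomorphism $\tau_n:E^{[1]}\to S_n\otimes1$, and $\tau_n(x)\to x$ for all $x$. This gives (1), with $\pi_n$ the restriction of $\tau_n$, and the last assertion of (2).

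Let $x\in C^{[1]}\setminus C^{[n]}$. Then $x=x'\otimes1+y$, with $x'\in S_{n-1}$ not compact and $y\in C^{[n]}=\mathbb K_{n-1}\otimes F$. Choose weakly null sequences of unit vectors $\xi_j,\eta_j$ with $\inf_j|\langle x'\xi_j,\eta_j\rangle|>0$. The corresponding slices of $y$ tend to zero, so the slices of $x$ are eventually invertible in $F$. Thus the ideal generated by $x$ contains $C^{[n]}$, which proves (2).

By (2), $\mloc(C^{[1]})$ is the closure of $\bigcup_nM(C^{[n]})$ in $B(\mathcal H)$. The maps $\tau_k-\tau_{k-1}$ have norm at most $2$, so \eqref{data} gives $C^{[n]}\subset_\gamma D^{[n]}$ with $\gamma=2^{2-n}$. We now use Elliott's tridiagonal decomposition \cite{Elliott}. Let $n\ge2$ and let $x\in M(C^{[n]})$ be a contraction. Choose projections $p_j\in\mathbb K_{n-1}\otimes1$, increasing to $1$, with
\[
\|(1-p_{j+1})xp_j\|+\|p_jx(1-p_{j+1})\|<2^{-j}\,.
\]
They form an approximate unit of both $C^{[n]}$ and $D^{[n]}$. Put $q_j=p_j-p_{j-1}$, with $p_j=0$ for $j\le0$, and $x_i=\sum_jq_{j+i}xq_j$. Then $x-x_{-1}-x_0-x_1$ lies in $C^{[n]}$ and has norm at most $4$. Approximate this element from $D^{[n]}$, and each block $q_{j+i}xq_j$ from $q_{j+i}D^{[n]}q_j$. This shows that $M(C^{[n]})\subset_{7\gamma}M(D^{[n]})$. Statement (3) follows by symmetry on letting $n\to\infty$.
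\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}\label{S:main}

\subsection{Classification of local multiplier algebras}

\begin{theorem}\label{rigidity}
Let $A$ and $B$ be separable and nuclear, with $A$ antimodular, and let $\alpha:\mloc(A)\to\mloc(B)$ be an isomorphism. Then there is an isomorphism $\varphi$ from an essential ideal of $A$ onto an essential ideal of $B$ such that $\tilde\varphi$ agrees with $\alpha$ on the centre of $\mloc(A)$.
\end{theorem}

\begin{proof}
Identify both local multiplier algebras with $Q$ through $\alpha$. Theorem \ref{close} gives essential ideals with $d(I,J)<\gamma_0$. Let $(z_k)$ be the central projections given by a countable base of $\Prim A$, and represent the C$^*$-algebra generated by $I$, $J$ and the $z_k$ faithfully on a separable Hilbert space. By Theorem \ref{perturb}, a unitary $u\in(I\cup J)''$ implements an isomorphism $\varphi:I\to J$. Since $u$ commutes with $z_k$, the map $\varphi$ carries $I\cap z_kQ$ onto $J\cap z_kQ$. Hence $\tilde\varphi(z_k)=z_k$. Every projection of $Z$ is a supremum of some of the $z_k$, so $\tilde\varphi$ fixes $Z$.
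\end{proof}

With the general case of Theorem \ref{complete}, the same proof works without assuming that $B$ is nuclear. Combining the two summands, we obtain the classification.

\begin{theorem}\label{classification}
Let $A$ and $B$ be separable nuclear C$^*$-algebras. Then $\mloc(A)\cong\mloc(B)$ if and only if both of the following hold:
\begin{enumerate}
\item $A_{\rm a}$ and $B_{\rm a}$ have isomorphic essential ideals;
\item there is a homeomorphism $h$ between comeagre subsets of $\Prim A_{\rm m}$ and $\Prim B_{\rm m}$ such that $A_{\rm m}/P\cong B_{\rm m}/h(P)$ for all $P$ in its domain.
\end{enumerate}
In particular, if $A$ is stable, or primitive and not simple, then $\mloc(A)\cong\mloc(B)$ if and only if $A$ and $B$ have isomorphic essential ideals.
\end{theorem}

\begin{proof}
Apply Propositions \ref{parts} and \ref{modular} and Theorem \ref{rigidity}.
\end{proof}

\subsection{Isomorphisms in the postliminal case}

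Kaplansky \cite{Kaplansky} proved that an automorphism of a type I AW$^*$-algebra is inner if it fixes the centre. For a separable continuous trace algebra $A$, the automorphisms of $A$ that fix the spectrum are locally inner \cite{PR}. Neither result covers the next theorem, because $\mloc(A)$ need not be an AW$^*$-algebra and its automorphisms need not preserve any essential ideal of $A$.

\begin{theorem}\label{inner}
Let $A$ and $B$ be separable and postliminal.
\begin{enumerate}
\item Every automorphism of $\mloc(A)$ that fixes the centre pointwise is inner.
\item If $A$ has no nonzero subhomogeneous ideal, then every isomorphism $\mloc(A)\to\mloc(B)$ has the form $\Ad u\circ\tilde\varphi$, where $u\in\mloc(B)$ is unitary and $\varphi$ is an isomorphism between essential ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (2) follows from (1) and Theorem \ref{rigidity}. To prove (1), let $\alpha$ be an automorphism of $Q=\mloc(A)$ that fixes $Z$. We first implement $\alpha$ by an operator on a Hilbert module, and then approximate that operator by local multipliers.

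Each nonzero ideal of $A$ contains an element that is a rank-one projection over some nonempty open subset of the spectrum \cite[\S\S4.4, 4.5]{Dixmier-book}. By exhaustion we may replace $A$ by an essential ideal, and assume that a projection $p\in M(A)$ has rank one in every irreducible representation of $A$. Then $ApA$ has dense span in $A$. If $K$ is essential and $x\in M(K)$ is a positive contraction, then $(pxp)(P)=f(P)p(P)$, where both $f$ and $1-f$ are lower semicontinuous. By the Dauns--Hofmann theorem and density, $pQp=Zp$. The map $f\mapsto fp$ is injective on $Z$. The same two facts hold for $p'=\alpha(p)$.

For each nonzero projection $z\in Z$ there is a nonzero $x\in zp'Qp$. Write $x^*x=fp$ and $xx^*=f'p'$ with $f,f'\in Z$. From $fx=xx^*x=f'x$ we obtain $f^2=ff'=f'^2$, so $f=f'$. Cutting to a nonzero central projection $w\le z$ on which $f$ is invertible, and normalising $x$, shows that $wp$ and $wp'$ are equivalent. By exhaustion there is $v\in Q$ with $v^*v=p$ and $vv^*=p'$.

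Let $Q$ act by left multiplication on the Hilbert $pQp$-module $Qp$. This action is faithful, hence isometric. Define a linear isometry $W$ of $Qp$ by $W\xi=\alpha(\xi)v$. Then
\[
Wx=\alpha(x)W\quad(x\in Q)\,,\qquad Wp=v\,,
\]
where the second identity holds because $pQp=Zp$. Thus $Wapb=\alpha(a)vb$ for $a,b\in A$, and so $WA\subset Q$.

It suffices to find $u\in Q$ such that
\begin{equation}\label{goal}
ua=Wa\quad\text{for all }a\in A\,.
\end{equation}
Indeed, for an essential ideal $K$, $x\in M(K)$ and $a\in K$, we then have $uxa=Wxa=\alpha(x)ua$. Hence $ux=\alpha(x)u$ for all $x\in Q$, and $u^*u$ and $uu^*$ are central. Since $\|ua\|=\|a\|$ on $A$, and $A$ meets $zQ$ nontrivially for every nonzero projection $z\in Z$, we get $u^*u=1$. Then $1-uu^*=u^*(1-uu^*)u=0$, and $\alpha=\Ad u$.

The two parts of $A$ may be treated separately. If $A$ is of modular type, Lemma \ref{dichotomy}(1) gives orthogonal projections $z_\lambda\in Z$ with supremum $1$, and $e_\lambda\in A$ with $z_\lambda e_\lambda=z_\lambda$. Then $Wz_\lambda=(We_\lambda)z_\lambda\in z_\lambda Q$, and these elements assemble to the required $u$.

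Assume now that $A$ is antimodular, and let $0<\eps<1$. Apply Theorem \ref{near} to the pair $\alpha(A)$, $A$. There are essential ideals $I,J$ of $A$ with
\[
\alpha(M(I))\subset_\eps M(J)\,,\qquad\alpha(I)\subset^{\rm cb}_\eps M(J)\,.
\]
Shrinking $J$, we may assume that $J\subset I$ and $\rho_J(v)\le\eps$. By \eqref{columns}, a contraction $a\in I$ is a limit of elements $s^*sa$ with $s$ a contractive column over $pI$. We have $Ws^*sa=\alpha(s)^*\,{\rm diag}(v,\dots,v)\,sa$, and $sa$ has entries in $A\subset M(J)$. Hence \eqref{product} gives $\rho_J(Wa)\le3\eps$. So, for an approximate unit $(e_k)$ of $I$, we can choose
\[
y_k\in M(J)\quad\text{with}\quad\|y_k-We_{k+1}\|\le4\eps\,.
\]
Put $e_0=0$ and $g_k=(e_k-e_{k-1})^{1/2}$. Then $g_kg_l=0$ for $|k-l|\ge2$, and $e_{k+1}g_k=g_k$. Therefore
\begin{equation}\label{WeN}
We_N\;=\;\sum_{k\le N}\alpha(g_k)\,(We_{k+1})\,g_k\,.
\end{equation}

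It remains to approximate the infinite row $(\alpha(g_k))_k$. Give $\Sigma=\{-1,1\}^{\mathbb N}$ its Haar measure. For $t\in\Sigma$ the series $x(t)=\sum t_kg_k$ converges strictly in $M(I)$, and $\|x(t)\|\le2$. Consider the pairs $(t,y)\in\Sigma\times M(J)$ with $\|y\|\le5$ and $\|y-\alpha(x(t))\|\le3\eps$. As in \eqref{lsc} they form a closed set, and this set projects onto $\Sigma$. By (T2) there is a measurable selection $t\mapsto y(t)$. Define $b_k\in M(J)$ by the strict integral
\[
b_k\;=\;\int_\Sigma t_k\,y(t)\,dt\,.
\]
If $F:\Sigma\to Q$ is bounded and Bochner measurable, its coefficients $F_k=\int t_kF(t)\,dt$ satisfy Bessel's inequality $\sum_{k\in S}F_kF_k^*\le\int FF^*$ for finite $S$. Moreover $\sum F_kF_k^*$ converges in norm, because $F$ is a limit in the Bochner $L^2$-norm of functions of finitely many coordinates. Taking $F(t)=ay(t)$ with $a\in J$, we see that the rows $(b_k)_{k\le N}$ have norm at most $5$ and that $\sum ab_kb_k^*a^*$ converges. Taking $F(t)=a\,(y(t)-\alpha(x(t)))\,\alpha(e_n)$, whose coefficients are $a(b_k-\alpha(g_k))\alpha(e_n)$, and using \eqref{norm} on both sides, we obtain
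\begin{equation}\label{row}
\big\|\big(b_k-\alpha(g_k)\big)_{k\le N}\big\|\;\le\;3\eps\quad\text{for all }N\,.
\end{equation}

The partial sums of $\sum b_ky_kg_k$ are bounded. For $a\in J$, both $\sum ab_kb_k^*a^*$ and $\sum a^*g_k^2a$ converge in norm. Hence $\sum b_ky_kg_k$ converges strictly to an element $u_\eps\in M(J)$. By \eqref{WeN} and \eqref{row}, its $N$th partial sum is within $3\eps\cdot5+4\eps=19\eps$ of $We_N$. Thus
\[
\|u_\eps a-Wa\|\;\le\;19\eps\|a\|
\]
for $a\in J$. By \eqref{norm} the inequality holds for all $a\in A$, because $u_\eps a-Wa\in Q$. Using \eqref{norm} once more, $\|u_\eps-u_{\eps'}\|\le19(\eps+\eps')$. The limit $u=\lim_{\eps\to0}u_\eps$ satisfies \eqref{goal}.
\end{proof}

\subsection{Continuous trace algebras}

Here $T$ and $S$ are nonempty second countable locally compact Hausdorff spaces. For continuous Hilbert bundles, which we take to have nonzero fibres, and for their spatial continuous trace C$^*$-algebras, see \cite[\S1]{AFM}.

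\begin{corollary}\label{bundles}
Let $A$ and $B$ be separable spatial continuous trace C$^*$-algebras, associated with continuous Hilbert bundles over $T$ and $S$. Assume that the fibre dimension of the first bundle is unbounded on every nonempty open set. Then $\mloc(A)\cong\mloc(B)$ if and only if the restrictions of the bundles to suitable dense open subsets are isomorphic over a homeomorphism of these subsets.
\end{corollary}

\begin{proof}
An isomorphism of the restricted bundles induces an isomorphism of essential ideals. Conversely, $A$ is antimodular, so Theorem \ref{rigidity} gives an isomorphism $\varphi:I\to J$ of essential ideals. Let $h:U_I\to U_J$ be the induced homeomorphism. Near any point of $U_I$, choose a continuous unit vector field $\omega$ and $a\in I$ such that $a(t)$ is the projection onto $\mathbb C\omega(t)$. On a smaller neighbourhood there is a continuous unit vector field $\nu$ in the range of the rank-one projections $\varphi(a)(h(t))$. The unitaries $b(t)\omega(t)\mapsto\varphi(b)(h(t))\nu(h(t))$, $b\in I$, then identify the bundles over this neighbourhood. A maximal disjoint family of such neighbourhoods has dense union.
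\end{proof}

\begin{corollary}\label{spaces}
\begin{enumerate}
\item $\mloc(C_0(T)\otimes\mathbb K)\cong\mloc(C_0(S)\otimes\mathbb K)$ if and only if $T$ and $S$ have homeomorphic dense open subsets.
\item The outer automorphism group of $\mloc(C_0(T)\otimes\mathbb K)$ is the group of homeomorphisms between dense open subsets of $T$, two being identified when they agree on a dense open set.
\item There are continuum many pairwise nonisomorphic algebras $\mloc(C_0(T)\otimes\mathbb K)$ whose local multiplier algebras are all isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) is a case of Corollary \ref{bundles}. By Theorem \ref{inner}, the outer automorphism group acts faithfully on the centre, and its image consists of the automorphisms induced by homeomorphisms between dense open sets. Since $T$ is Hausdorff, two such homeomorphisms act in the same way on regular open sets exactly when they agree on their common domain. This proves (2).

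For (3), let $T$ range over the disjoint unions $\bigsqcup_{n\in N}\mathbb R^n$, where $\emptyset\ne N\subset\{1,2,\dots\}$. By (1) and invariance of domain, $\mloc(C_0(T)\otimes\mathbb K)$ determines $N$. By \cite{AFM}, $\mloctwo(C_0(T)\otimes\mathbb K)$ is the $\aleph_0$-homogeneous type I AW$^*$-algebra with centre $\mloc(C_0(T))$. Such an algebra is determined by its centre \cite{Kaplansky}, and all Polish spaces without isolated points have isomorphic algebras of regular open sets.
\end{proof}

\subsection{The role of the hypotheses}\label{S:sharp}

Theorem \ref{inner}(2) does not extend to antimodular nuclear algebras. Thus the isomorphism $\tilde\varphi$ in Theorem \ref{rigidity} cannot always be chosen unitarily equivalent to $\alpha$.

\begin{proposition}\label{exotic}
There are separable, nuclear, primitive, nonsimple C$^*$-algebras $A$ and $B$ with $\mloc(A)=\mloc(B)$, such that no unitary of this algebra conjugates a nonzero ideal of $A$ onto an ideal of $B$.
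\end{proposition}

\begin{proof}
Johnson \cite{Johnson} constructed arbitrarily close copies of $C[0,1]\otimes\mathbb K$ on a separable Hilbert space between which no isomorphism $\theta$ satisfies $\|\theta(x)-x\|\le\|x\|/70$ for all $x$. Let $C_n$ and $D_n$ be the unitisations of such a pair, so close that \eqref{data} holds by Theorem \ref{complete}. Put $A=C^{[1]}$ and $B=D^{[1]}$. They are nuclear, being direct limits of iterated extensions of nuclear algebras, and Lemma \ref{construction} applies.

Suppose that a unitary $u$ conjugates a nonzero ideal $I$ of $A$ onto an ideal of $B$. Put $\delta=1/600$. Choose $m$ with $C^{[m]}\subset I$ and a unitary $u_0\in M(C^{[m]})$ such that $w=uu_0^*$ satisfies $\|w-1\|<\delta$. For large $n$, the algebra $wC^{[n]}w^*=uC^{[n]}u^*$ is an ideal of $B$ at distance less than $1$ from $D^{[n]}$, and hence equals $D^{[n]}$. Therefore $\psi(x)=\pi_n(wxw^*)$ defines an isomorphism $\mathbb K_{n-1}\otimes C_n\to\mathbb K_{n-1}\otimes D_n$ with $\|\psi(x)-x\|\le2\delta\|x\|$.

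Let $e\in\mathbb K_{n-1}$ be a rank-one projection. A unitary within $3\delta$ of $1$ in the unitisation of $\mathbb K_{n-1}\otimes D_n$ conjugates $\psi(e\otimes1)$ to $e\otimes1$. Passing to corners, we obtain an isomorphism $\theta:C_n\to D_n$ with $\|\theta(x)-x\|\le8\delta\|x\|$. It matches the unique ideals of codimension one, which are Johnson's algebras. Since $8\delta<1/70$, this is a contradiction.
\end{proof}

The last result identifies what would be needed to remove nuclearity from the stable case of Theorem \ref{classification}. It uses the general case of Theorem \ref{complete}. We do not decide here whether the two statements hold.

\begin{proposition}\label{KK}
The following statements are equivalent.
\begin{enumerate}
\item Separable stable C$^*$-algebras with isomorphic local multiplier algebras have isomorphic essential ideals.
\item There is $\eps>0$ such that separable C$^*$-algebras $C,D$ with $d(C,D)<\eps$ are stably isomorphic.
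\end{enumerate}
\end{proposition}

\begin{proof}
Ideals of stable algebras are stable, so (2) implies (1) by Theorem \ref{close}.

Suppose that (2) fails. For odd $n$ put $C_n=C\otimes\mathbb K+\mathbb C1$ and $D_n=D\otimes\mathbb K+\mathbb C1$, where $C$ and $D$ are not stably isomorphic and are so close that \eqref{data} holds. The unique maximal ideals of $C_n$ and $D_n$ are $C\otimes\mathbb K$ and $D\otimes\mathbb K$, so $C_n$ and $D_n$ are not stably isomorphic either.

By a \emph{layer} of a C$^*$-algebra we mean a nonzero simple quotient $N/N'$ of ideals $N'\subset N$, each of which is comparable with every ideal. A separable C$^*$-algebra has only countably many layers, since a layer is determined by any basic open set contained in $U_N$ but not in $U_{N'}$. For even $n$ we can therefore choose UHF algebras $C_n=D_n$ such that the algebras $\mathbb K\otimes C_n$ are pairwise nonisomorphic, and none is isomorphic to a layer of $\mathbb K\otimes D_k$ with $k$ odd.

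The stable algebras $C^{[2]}$ and $D^{[2]}$ have the same local multiplier algebra. Suppose that $\varphi:I\to J$ is an isomorphism between essential ideals of them. By Lemma \ref{construction}(2) and the simplicity of $C^{[n]}/C^{[n+1]}$, for every large even $n$ there is $k\ge2$ such that
\[
D^{[k+1]}\subset\varphi(C^{[n+1]})\subset\varphi(C^{[n]})\subset D^{[k]}\subset J\,.
\]
Then $\mathbb K\otimes C_n$ is isomorphic to a layer of $\mathbb K\otimes D_k$. This forces $k=n$, and hence $\varphi(C^{[n]})=D^{[n]}$ and $\varphi(C^{[n+1]})=D^{[n+1]}$. The same holds for $n+2$, so $\mathbb K\otimes C_{n+1}\cong\mathbb K\otimes D_{n+1}$. This contradiction shows that (1) fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
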